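\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\AR}[1]{A_{#1}^{\mathcal R}}

\title[Restricted weak type in several parameters]{Restricted weak-type bounds and extrapolation in several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 42B20, 46E30}
\keywords{Strong maximal operator, product singular integrals, restricted weak type, Sawyer-type inequalities, extrapolation}

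\begin{document}

\begin{abstract}
We characterize the weights $w$ for which the strong maximal operator, or the multiple Hilbert transform, maps $L^{p,1}(w)$ into $L^{p,\infty}(w)$, where $1<p<\infty$. In any number of parameters, the answer is the Kerman--Torchinsky condition on rectangles,
$$
\frac{|E|}{|R|}\le C\left(\frac{w(E)}{w(R)}\right)^{1/p},\qquad E\subseteq R,
$$
with no logarithmic correction. The reason is that this condition improves by a power on sets all of whose projections along the coordinate directions are small.

We also obtain multi-variable Sawyer-type inequalities, restricted weak-type bounds for product singular integrals, and a multi-variable theorem of upwards extrapolation for these classes of weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The weights for which the Hardy--Littlewood maximal operator maps $L^{p,1}(w)$ into $L^{p,\infty}(w)$ have been known since 1982. Kerman and Torchinsky \cite{KT}, and Chung, Hunt, and Kurtz \cite{CHK}, showed that they are those for which
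\begin{equation}\label{KT}
\frac{|E|}{|R|}\le C\left(\frac{w(E)}{w(R)}\right)^{1/p}
\end{equation}
for every cube $R$ and every measurable $E\subseteq R$. For $p>1$, this class $\AR p$ is larger than $A_p$, and it contains critical weights such as $|x|^{p-1}$ on the line.

These additional weights are the basis of the restricted weak-type extrapolation of Carro, Grafakos, and Soria \cite{CGS}, continued in \cite{BC,CS}. Roure-Perdices \cite{RP} extended that theory to several variables. His main tool is the inequality
\begin{equation}\label{introsawyer}
\left\|\frac{Mf}{v}\right\|_{L^{p,\infty}(wv^p)}\lesssim\|f\|_{L^{p,1}(w)},\qquad w\in\AR p,\quad wv^p\in A_\infty,
\end{equation}
proved with P\'erez in \cite{PR} and going back to \cite{CMP,Sa} for $p=1$. He also points out how few operators are known to satisfy bounds with $\AR p$ weights.

All of this concerns cubes. We study the same questions on a product $\R^{d_1}\times\dots\times\R^{d_n}$. From now on, $M$ is the \emph{strong} maximal operator, and every class of weights is defined with rectangles. The $A_p$ theory of $M$ follows by iterating one-parameter results (see \cite[Chapter IV]{GR}). Weighted $L\log L$ estimates were studied in \cite{BK,JT}, multi-variable ones in \cite{GLPT}, and quantitative ones, very recently, in \cite{Le2,OR}. As far as we know, the restricted weak type had not been characterized, even in the plane.

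The usual methods do not settle this problem. Condition \eqref{KT} gives $M\chi_E\lesssim(M_w\chi_E)^{1/p}$, but the weighted strong maximal operator $M_w$ is not of weak type $(1,1)$ in general, so this route loses logarithms. Iteration fails as well: the composition of the one-parameter maximal operators need not be of restricted weak type for a weight satisfying \eqref{KT} (see Section~\ref{s8}). The usual sparse domination is false for $M$ (see \cite{BCOR}).

Our main result is that there is, nevertheless, no loss. For $1<p<\infty$ and any number of parameters,
$$
M:L^{p,1}(w)\longrightarrow L^{p,\infty}(w)
\quad\Longleftrightarrow\quad
\text{\eqref{KT} holds for all rectangles }R.
$$
The same condition characterizes the restricted weak type of the multiple Hilbert transform. It is sufficient for all bi-parameter Calder\'on--Zygmund operators, and for tensor products and paraproduct-free operators in any number of parameters (see Theorems~\ref{sawyer} and~\ref{characterization}).

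In fact, Theorem~\ref{sawyer} gives \eqref{introsawyer} for rectangles, in a multi-variable form. If $\mathcal M$ is the multi-variable strong maximal operator, $1<p_1,\dots,p_m<\infty$, $\vec w\in\AR{\vec P}$, and $\nu_{\vec w}v^p\in A_\infty$, then
$$
\left\|\frac{\mathcal M(\vec f)}{v}\right\|_{L^{p,\infty}(\nu_{\vec w}v^p)}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j,1}(w_j)}.
$$

We then extrapolate. Suppose that, for some $1\le p_1,\dots,p_m<\infty$, an operator $T$ satisfies
$$
T:L^{p_1,1}(v_1)\times\dots\times L^{p_m,1}(v_m)\longrightarrow L^{p,\infty}(v_1^{p/p_1}\cdots v_m^{p/p_m})
$$
for all $v_j\in\AR{p_j}$, with the usual control of the constant. Theorem~\ref{extrapolation} shows that the same holds for all finite exponents $q_j\ge p_j$ and all $w_j\in\AR{q_j}$. The $A_1$ weights in \cite{CGS,CS,RP} come from the Coifman--Rochberg theorem, which is false for rectangles (see \cite{So}). We construct ours with Rubio de Francia's algorithm, whose convergence in this setting follows from Theorem~\ref{iterates}. We only extrapolate upwards. Extrapolation down to the exponent $1$ is false in several parameters, and we leave open the downwards problem for exponents larger than $1$.

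The main new idea is Theorem~\ref{thin}. Call a subset of a rectangle $\delta$-thin if its $n$ projections along the coordinate directions all have density at most $\delta$. We show that, for $p>1$, condition \eqref{KT} automatically gains a power of $\delta$ on such sets. On the other hand, a suitably selected family of rectangles has large overlap only on thin sets (see the proof of Theorem~\ref{embedding}). The gain therefore compensates for the overlap that causes the logarithms at $p=1$.

The other ingredients have earlier sources. The selection of rectangles is in the style of C\'ordoba and Fefferman \cite{CoF,F}. Section~\ref{s5} uses the method of Gundy--Stein, Brossard, Merryfield, and Chang--Fefferman \cite{Br,ChF,GS,Me}, with a martingale summation by parts due to G.~Rey (see \cite[Lemma 2.1]{LLWW}). Once the $A_1$ weights are available, the extrapolation follows the scheme of \cite{CS,RP}.

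\section{Preliminaries}

\subsection{Notation and conventions}

We work in $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$. A \emph{rectangle} is a product $R=Q_1\times\dots\times Q_n$ of axis-parallel cubes $Q_i\subseteq\R^{d_i}$, called its \emph{sides}. A \emph{weight} is a measurable function $w$ with $0<w<\infty$ a.e. We write $w(E)=\int_Ew$, $\av f_R=|R|^{-1}\int_Rf$, and
$$
Mf=\sup_R\av{|f|}_R\chi_R,\qquad
M_wf=\sup_R\frac{\av{|f|w}_R}{\av w_R}\chi_R,\qquad
\mathcal M(\vec f)=\sup_R\prod_{j=1}^m\av{|f_j|}_R\chi_R.
$$
The $k$th iterate of $M$ is $M^{(k)}$. Implicit constants may depend on dimensions and exponents. They depend on the weights only through upper bounds for their characteristics.

\subsection{Lorentz spaces and weights}

We use
$$
\|f\|_{L^{p,1}(w)}=p\int_0^\infty w(\{|f|>t\})^{1/p}dt,\qquad
\|f\|_{L^{p,\infty}(w)}=\sup_{t>0}t\,w(\{|f|>t\})^{1/p}.
$$
A locally integrable weight $w$ is in $A_s$, $1<s<\infty$, if $\av w_R\av{w^{1-s'}}_R^{s-1}\le C$ for all rectangles. It is in $A_1$ if $Mw\le Cw$ a.e., and in $A_\infty$ if $\av w_R\le C\exp\av{\log w}_R$ for all rectangles. It is in $\AR p$, $1\le p<\infty$, if \eqref{KT} holds for all rectangles, and $\|w\|_{\AR p}$ is the best constant there. Thus $\AR1=A_1$.

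A separate dilation in each factor turns a given rectangle into a cube and preserves these characteristics. Hence the following facts carry over, quantitatively, from the case of cubes: $A_\infty=\bigcup_sA_s=\bigcup_p\AR p$, we have $A_p\subseteq\AR p\subseteq A_s$ for $s>p$, and $A_\infty$ weights satisfy a reverse H\"older inequality. By H\"older's inequality, geometric means of $A_\infty$ weights are in $A_\infty$.

The operator $M$ is bounded on $L^s(\mu)$ for $\mu\in A_s$, $1<s<\infty$ (see \cite[Chapter IV]{GR}). Consequently, for $\mu\in A_\infty$ and $0<c<1$,
\begin{equation}\label{halo}
\mu(\{M\chi_E\ge c\})\lesssim_c\mu(E).
\end{equation}

Given $\vec P=(p_1,\dots,p_m)$ and weights $\vec w=(w_1,\dots,w_m)$, put $\frac1p=\sum_j\frac1{p_j}$ and $\nu_{\vec w}=\prod_jw_j^{p/p_j}$. In analogy with \cite{PR}, we write $\vec w\in\AR{\vec P}$ if
\begin{equation}\label{multiKT}
\nu_{\vec w}(R)^{1/p}\prod_{j=1}^m\frac{|E_j|}{|R|}\le C\prod_{j=1}^mw_j(E_j)^{1/p_j}
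\end{equation}
for all rectangles $R$ and all $E_1,\dots,E_m\subseteq R$ of positive measure. Here the $w_j$ need not be locally integrable.

\subsection{Dyadic rectangles}

A \emph{dyadic system} is a product $\D=\D_1\times\dots\times\D_n$ of dyadic grids. Cubes of side length $2^{-k}$ have \emph{generation} $k$. There are finitely many systems such that every rectangle is contained in a rectangle of comparable measure from one of them. Thus $M$ and $\mathcal M$ are dominated by finite sums of their dyadic versions $M_\D$ and $\mathcal M_\D$.

A single system suffices for distribution functions. Indeed, a rectangle $R$ is covered by at most $2^d$ rectangles $R'\in\D$ that meet it and have side lengths between one and two times its own. One of them satisfies $\av{|h|}_{R'}\ge4^{-d}\av{|h|}_R$, and $R\subseteq3R'$. By \eqref{halo},
\begin{equation}\label{onegrid}
\mu(\{Mh>\lambda\})\lesssim\mu(\{M_\D h>4^{-d}\lambda\}),\qquad\mu\in A_\infty.
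\end{equation}

We denote by $\Delta_Q$ the orthogonal projection onto the cancellative Haar functions of a cube $Q$, and put $\Delta_R=\Delta_{Q_1}\otimes\dots\otimes\Delta_{Q_n}$. If $\mu\in A_s$ and $1<s<\infty$, then $\phi=\sum_{R\in\D}\Delta_R\phi$ unconditionally in $L^s(\mu)$, and
\begin{equation}\label{square}
\|\phi\|_{L^s(\mu)}\eqsim\Big\|\Big(\sum_{R\in\D}\|\Delta_R\phi\|_2^2\frac{\chi_R}{|R|}\Big)^{1/2}\Big\|_{L^s(\mu)},
\end{equation}
uniformly in $\D$ (see \cite[Section 2]{Ai}).

\section{Technical results}

In this section we prove the self-improvement of \eqref{KT} and turn it into an embedding theorem. We fix a dyadic system $\D$.

\subsection{Some properties of $\AR{\vec P}$ weights}

It is convenient to replace averages by quartiles. Let $w_R$ be the least $t$ such that $|\{x\in R:w(x)>t\}|\le|R|/4$. For $1<p<\infty$, we write $w\in\widetilde A_p^{\mathcal R}$ if there is a constant $K$ such that
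\begin{equation}\label{quartile}
\av{\chi_E}_R^p\,w_R|R|\le Kw(E)
\end{equation}
for all rectangles $R$ and all measurable $E\subseteq R$. Since $w_R\le4\av w_R$, this class contains $\AR p$.

\begin{lemma}\label{structure}
Let $1<p_1,\dots,p_m<\infty$ and $\vec w\in\AR{\vec P}$. Then $\nu_{\vec w}\in A_\infty$, each $w_j$ is in $\widetilde A_{p_j}^{\mathcal R}$, and
\begin{equation}\label{nuquartile}
\nu_{\vec w}(R)\lesssim\prod_{j=1}^m\big((w_j)_R|R|\big)^{p/p_j}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu=\nu_{\vec w}$ and fix $R$. Taking $E_j=R\cap\{w_j\le(w_j)_R\}$ in \eqref{multiKT} gives \eqref{nuquartile}. Let
$$
\omega_j=\inf_{E\subseteq R,\ |E|>0}\frac{w_j(E)}{|R|}\left(\frac{|R|}{|E|}\right)^{p_j}<\infty.
$$
By \eqref{multiKT}, $\av\nu_R\lesssim\prod_j\omega_j^{p/p_j}$, so $\omega_j>0$. Testing the infimum on the set below, we get
\begin{equation}\label{small}
|\{x\in R:w_j(x)<\eta^{p_j-1}\omega_j\}|\le\eta|R|,\qquad\eta>0.
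\end{equation}
Hence $\nu\gtrsim\eta^{mp-1}\av\nu_R$ outside a subset of $R$ of measure at most $m\eta|R|$. Integrating this distribution estimate shows that $\nu\in A_s$ for $s>mp$.

Now fix $k$ and take $\eta=1/(4m)$. Outside a subset of $R$ of measure at most $|R|/4$, we have $\nu\le4m\av\nu_R$ and $w_j\gtrsim\omega_j$ for all $j\ne k$. At those points $w_k\lesssim\omega_k$. Thus $(w_k)_R\lesssim\omega_k$, which is \eqref{quartile}.
\end{proof}

\subsection{Thin sets}

\begin{definition}
Let $R\in\D$ and $\delta>0$. A measurable set $F\subseteq R$ is \emph{$\delta$-thin in $R$} if, for each $i=1,\dots,n$, it is contained in a set $B_i$ with $|B_i|\le\delta|R|$ that is a finite union of dyadic subrectangles of $R$ having the same $i$th side as $R$.
\end{definition}

\begin{theorem}\label{thin}
Let $1<p<\infty$, and let $w$ satisfy \eqref{quartile}. There exists $0<\varepsilon\le1$, depending only on $d$, $p$, and $K$, such that
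$$
\av{\chi_F}_R^p\,w_R|R|\le2K\delta^\varepsilon w(F)
$$
whenever $F$ is $\delta$-thin in $R$.
\end{theorem}

\begin{proof}
We only need to consider sets with $0<w(F)<\infty$. Let $\gamma(\delta)$ be the least constant that can replace $2K\delta^\varepsilon$ for all $R$ and all such $\delta$-thin sets. The function $\gamma$ is non-decreasing and bounded by $K$. Put $L=2^{d+2}$. Since $p>1$, we can choose an integer $J$ with
$$
K(nL)^pJ^{1-p}\le\tfrac12,
$$
and we let $D=2L^{J+1}(1+n+2^dn)$. We will prove that
\begin{equation}\label{halving}
\gamma(\delta)\le\tfrac12\gamma(D\delta),\qquad0<\delta\le1/D.
\end{equation}
Iterating gives the theorem with $\varepsilon=\log2/\log D$.

Let $F$ be $\delta$-thin in $R$, with sets $B_1,\dots,B_n$. Put $\alpha=\av{\chi_F}_R$, $t_j=L^j\alpha$, and $t=t_{J+1}$. We will construct $J$ families of rectangles in which $F$ has density about $t$. Each family will cover half of $F$, but the $J$ families will occupy essentially different parts of $R$.

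\emph{First stopping time.} Choose $\ell$ so that every $B_i$ is a union of the rectangles obtained by halving each side of $R$ exactly $\ell$ times. Form a tree with root $R$ by splitting the first side into its dyadic children $\ell$ times in succession, then doing the same with the second side, and so on. The \emph{type} of a node other than the root is the index of the side that was split last. Types do not decrease along a branch.

For $1\le j\le J+1$, let $\mathcal Q_j$ consist of the maximal nodes $Q$ with $\av{\chi_F}_Q>t_j$. They satisfy $\av{\chi_F}_Q\le2^dt_j$. A leaf that meets $F$ lies in $B_1$. Hence the part of $F$ not covered by $\mathcal Q_j$ has measure at most $t|B_1|\le t\delta|R|$.

\emph{Second stopping time.} Let $j\le J$, and let $Q\in\mathcal Q_j$ have type $i$. Keep its $i$th side fixed, and split the other sides, one step at a time, until each has been halved $\ell$ times in total. Select the maximal rectangles $P$ in this new tree with $\av{\chi_F}_P>t$. Since $2^dt_j<t$,
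$$
t<\av{\chi_F}_P\le2^dt.
$$
A leaf of the new tree that meets $F$ lies in $B_i$. Thus the part of $F\cap Q$ left uncovered has measure at most $t|Q\cap B_i|$. The sum of these measures over $Q\in\mathcal Q_j$ is at most $nt\delta|R|$.

For fixed $j$, the rectangles $P$ are disjoint. Discard those for which $|P\cap B_k|>D\delta|P|$ for some $k$. Their total measure is at most $n|R|/D$, so they contain a part of $F$ of measure at most $2^dnt|R|/D$. Call the remaining family $\mathcal P_j$. Since $t|R|=L^{J+1}|F|$, the three losses add up to at most $|F|/2$. Therefore,
\begin{equation}\label{mass}
\sum_{P\in\mathcal P_j}|P|\ge\frac{|F|}{2^{d+1}t}.
\end{equation}
Moreover, $F\cap P$ is $D\delta$-thin in each $P\in\mathcal P_j$, so
\begin{equation}\label{cost}
\sum_{P\in\mathcal P_j}w_P|P|\le t^{-p}\gamma(D\delta)w(F).
\end{equation}

\emph{Separation of the families.} For $Q\in\mathcal Q_j$ of type $i$, let $X_Q$ be the union of the members of $\mathcal Q_{j+1}$ of type $i$ contained in $Q$. Then $|X_Q|\le|F\cap Q|/t_{j+1}\le|Q|/4$. These members differ from $Q$ only in the $i$th side, whereas a rectangle $P\in\mathcal P_j$ selected from $Q$ has the same $i$th side as $Q$. It follows that $|P\cap X_Q|\le|P|/4$. Thus the set
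$$
G_P=\{x\in P\setminus X_Q:w(x)\le w_P\}
$$
has measure at least $|P|/2$.

Suppose that $x\in G_P\cap G_{P'}$, where $P$ and $P'$ were selected from $Q\in\mathcal Q_j$ and $Q'\in\mathcal Q_{j'}$, with $j<j'$. There is $Q''\in\mathcal Q_{j+1}$ with $Q'\subseteq Q''\subseteq Q$. If $Q$ and $Q'$ had the same type, then so would $Q''$, and $x$ would belong to $X_Q$. Hence their types differ, and no point belongs to more than $n$ of the sets $G_P$.

Let $G$ be the union of the $G_P$ over $P\in\mathcal P_j$ and $1\le j\le J$. By \eqref{mass} and \eqref{cost},
$$
\av{\chi_G}_R\ge\frac{J\alpha}{nLt},\qquad w(G)\le Jt^{-p}\gamma(D\delta)w(F).
$$
Applying \eqref{quartile} to $G$, we obtain
$$
\alpha^pw_R|R|\le K(nL)^pJ^{1-p}\gamma(D\delta)w(F),
$$
and \eqref{halving} follows.
\end{proof}

\begin{remark}
All $n$ projections must be small. For $w=|x_1|^{p-1}$ on $\R^n$, there is no gain on the subset $[0,\delta)\times[0,1)^{n-1}$ of the unit cube.
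\end{remark}

\subsection{A covering lemma and an embedding}

We first record a standard form of the John--Nirenberg inequality.

\begin{lemma}\label{carleson}
Let $\mathcal G\subseteq\D$, and let $a_R\ge0$ satisfy $\sum_{R\in\mathcal G'}a_R\le|\bigcup\mathcal G'|$ for every finite $\mathcal G'\subseteq\mathcal G$. If $1<s<\infty$ and $\mu\in A_s$, then
$$
\Big\|\sum_{R\in\mathcal G}a_R\frac{\chi_R}{|R|}\Big\|_{L^s(\mu)}\lesssim\mu\Big(\bigcup\mathcal G\Big)^{1/s}.
$$
\end{lemma}

\begin{proof}
Let $U=\bigcup\mathcal G$. For $h\ge0$,
$$
\sum_Ra_R\av h_R=\int_0^\infty\sum_{\av h_R>t}a_R\,dt\le\int_UMh\lesssim\mu(U)^{1/s}\|h\|_{L^{s'}(\mu^{1-s'})},
$$
because $\mu^{1-s'}\in A_{s'}$. The result follows by duality.
\end{proof}

For a finite family $\mathcal S$, write $N_{\mathcal S}=\sum_{R\in\mathcal S}\chi_R$.

\begin{lemma}\label{covering}
Let $\mu\in A_\infty$ and $s\ge1$. There is a constant $\Lambda$ such that every finite $\mathcal F\subseteq\D$ has a subfamily $\mathcal S$ with $\mu(\bigcup\mathcal F)\lesssim\sum_{R\in\mathcal S}\mu(R)$ and
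\begin{equation}\label{overlap}
|\{x\in R:N_{\mathcal S}(x)\ge t\}|\le\Lambda t^{-s}|R|,\qquad R\in\mathcal S,\quad t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Go through $\mathcal F$ in any order, and select a rectangle if at most half of it is covered by those already selected. Let $\mathcal S_0$ be the resulting family, and $U$ its union. By \eqref{halo}, $\mu(\bigcup\mathcal F)\lesssim\mu(U)$. Choose $q>1$ with $\mu\in A_q$, and put $r=qs$. Lemma~\ref{carleson}, with $a_R=|R|/2$, gives
$$
\sum_{R\in\mathcal S_0}\int_RN_{\mathcal S_0}^r\mu=\int N_{\mathcal S_0}^{r+1}\mu\le C_0\mu(U).
$$
Let $\mathcal S$ consist of the $R\in\mathcal S_0$ with $\int_RN_{\mathcal S_0}^r\mu\le2C_0\mu(R)$. The measures $\mu(R)$ of the other rectangles add up to at most $\mu(U)/2$, so $\sum_{R\in\mathcal S}\mu(R)\ge\mu(U)/2$. Finally, \eqref{overlap} follows from Chebyshev's inequality and $(|E|/|R|)^q\lesssim\mu(E)/\mu(R)$.
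\end{proof}

\begin{remark}\label{weightedmax}
The family $\mathcal S_0$ also gives R.~Fefferman's theorem \cite{F} that $M_\mu$ is bounded on $L^t(\mu)$ for $\mu\in A_\infty$ and $t>1$. If the $\mu$-averages of $h\ge0$ exceed $\lambda$ on $\mathcal F$, then
$$
\lambda\mu(U)\le\int hN_{\mathcal S_0}\mu\lesssim\|h\|_{L^t(\mu)}\mu(U)^{1/t'}
$$
by Lemma~\ref{carleson} and H\"older's inequality. Interpolation and the doubling property of $\mu$ complete the argument.
\end{remark}

The next theorem says that a family satisfying \eqref{overlap} behaves like a disjoint family in restricted weak-type estimates.

\begin{theorem}\label{embedding}
Let $1<p<\infty$ and $w\in\widetilde A_p^{\mathcal R}$, and let $\varepsilon$ be as in Theorem~\ref{thin}. If a finite family $\mathcal S\subseteq\D$ satisfies \eqref{overlap} with $s\ge2/\varepsilon$, then
$$
\sum_{R\in\mathcal S}\av{|f|}_R^p\,w_R|R|\lesssim_\Lambda\|f\|_{L^{p,1}(w)}^p.
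$$
\end{theorem}

\begin{proof}
For $x\in R\in\mathcal S$, let $N_{R,i}(x)$ be the number of rectangles of $\mathcal S$ that contain $x$ and whose $i$th side contains the $i$th side of $R$. On $R$, this function does not depend on $x_i$, and $1\le N_{R,i}\le N_{\mathcal S}$. Partition $R$ into the sets
$$
R^k=\{x\in R:2^k\le\min_iN_{R,i}(x)<2^{k+1}\},\qquad k\ge0.
$$
By \eqref{overlap}, $R^k$ is $\Lambda2^{-ks}$-thin in $R$, with $B_i=\{x\in R:N_{R,i}(x)\ge2^k\}$.

Fix $x$ and $i$, and consider the rectangles $R\ni x$ with $N_{R,i}(x)<2^{k+1}$. Their $i$th sides are nested. If $R_0$ has the smallest one, then all of them are counted by $N_{R_0,i}(x)$, so there are fewer than $2^{k+1}$. Hence $\sum_{R\in\mathcal S}\chi_{R^k}\le n2^{k+1}$.

For a measurable set $E$, Theorem~\ref{thin} now gives
$$
\sum_{R\in\mathcal S}\av{\chi_{E\cap R^k}}_R^p\,w_R|R|\lesssim2^{-2k}\sum_{R\in\mathcal S}w(E\cap R^k)\lesssim2^{-k}w(E).
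$$
Minkowski's inequality in $k$ proves the theorem for $f=\chi_E$. Applying Minkowski's inequality once more, to $|f|=\int_0^\infty\chi_{\{|f|>t\}}dt$, proves it in general.
\end{proof}

\section{A Sawyer-type inequality for rectangles}

We can now prove our main estimate. The case $m=1$, $v=1$ is the Kerman--Torchinsky theorem for the strong maximal operator, and only needs the first step of the proof.

\begin{theorem}\label{sawyer}
Let $1<p_1,\dots,p_m<\infty$. Then
$$
\mathcal M:L^{p_1,1}(w_1)\times\dots\times L^{p_m,1}(w_m)\longrightarrow L^{p,\infty}(\nu_{\vec w})
$$
if and only if $\vec w\in\AR{\vec P}$. In that case, for every weight $v$ with $\nu_{\vec w}v^p\in A_\infty$,
\begin{equation}\label{eqsawyer}
\left\|\frac{\mathcal M(\vec f)}v\right\|_{L^{p,\infty}(\nu_{\vec w}v^p)}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j,1}(w_j)}.
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows by taking $f_j=\chi_{E_j}$. By Lemma~\ref{structure}, $v=1$ is admissible in \eqref{eqsawyer}, so it remains to prove that inequality. Write $\nu=\nu_{\vec w}$, $W=\nu v^p$, and $\Pi=\prod_j\|f_j\|_{L^{p_j,1}(w_j)}^p<\infty$. Multiplying $v$ by a constant does not change the characteristic of $W$. It therefore suffices to show, for a fixed $\D$, that $W(\{\mathcal M_\D(\vec f)>v\})\lesssim\Pi$.

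\emph{Step 1: replacing $v$ by its averages.} Put
$$
\theta_R=\left(\frac{W(R)}{\nu(R)}\right)^{1/p},\qquad\pi_R=\prod_j\av{|f_j|}_R,\qquad\mathcal N=\sup_{R\in\D}\frac{\pi_R}{\theta_R}\chi_R.
$$
Let $\mathcal F$ be a finite family of rectangles with $\pi_R>\lambda\theta_R$. Apply Lemma~\ref{covering} with $\mu=W$, and with $s$ large enough for Theorem~\ref{embedding} to apply to every $w_j$. By \eqref{nuquartile} and H\"older's inequality,
$$
\lambda^pW\Big(\bigcup\mathcal F\Big)\lesssim\sum_{R\in\mathcal S}\pi_R^p\nu(R)\lesssim\prod_{j=1}^m\Big(\sum_{R\in\mathcal S}\av{|f_j|}_R^{p_j}(w_j)_R|R|\Big)^{p/p_j}\lesssim\Pi.
$$
Consequently,
\begin{equation}\label{Nweak}
W(\{\mathcal N>\lambda\})\lesssim\lambda^{-p}\Pi.
\end{equation}

\emph{Step 2: returning to $v$.} Since $\nu,W\in A_\infty$, we can fix $a>1$ with two properties. First, $\theta_R/a\le v\le a\theta_R$ on at least half of every $R$. Second, $\theta_R\le a\theta_{R'}$ whenever $R'$ is obtained by halving all the sides of $R$. For $k\in\mathbb Z$ and $l\ge1$, let
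$$
\Omega_{k,l}=\bigcup\{R\in\D:a^k\le\theta_R<a^{k+1},\ \pi_R>a^{k-l}\}\subseteq\{\mathcal N>a^{-l-1}\}.
$$
Suppose that $x\in R$ and $\pi_R>v(x)$. Choose integers $k,l$ with $a^k\le\theta_R<a^{k+1}$ and $a^{k-l}\le v(x)<a^{k-l+1}$. If $l\le0$, then $\mathcal N(x)>1/a$; otherwise, $x\in\Omega_{k,l}$. Hence
\begin{equation}\label{sumkl}
W(\{\mathcal M_\D(\vec f)>v\})\lesssim\Pi+\sum_{l\ge1}\sum_ka^{(k-l)p}\nu(\Omega_{k,l}\cap\{v<a^{k-l+1}\}).
\end{equation}

Fix $k$ and $l$, and write $\Omega=\Omega_{k,l}$, $\Omega^j=\Omega\cap\{v<a^j\}$, and $\Gamma^j=\Omega^{j+2}\setminus\Omega^{j-1}$. The set $\Gamma^k$ fills at least half of each rectangle defining $\Omega$. By \eqref{halo},
\begin{equation}\label{Gammak}
\nu(\Omega)\lesssim\nu(\Gamma^k)\lesssim a^{-kp}W(\Gamma^k)<\infty.
\end{equation}

Let $j\le k$ and $x\in\Omega^j$. Take a defining rectangle that contains $x$, and shrink it to $x$ by repeatedly halving all its sides. For a.e.\ $x$, the corresponding values of $\theta$ tend to $v(x)<a^j$. So one of these rectangles $R'\subseteq\Omega$ satisfies $a^j\le\theta_{R'}<a^{j+1}$, and $\Gamma^j$ fills at least half of it. Using \eqref{halo} again,
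$$
\nu(\Omega^{j-1})\le\nu(\Omega^j)\le C\big(\nu(\Omega^{j+2})-\nu(\Omega^{j-1})\big),\qquad j\le k.
$$
Thus $\nu(\Omega^{j-1})\le\frac C{C+1}\nu(\Omega^{j+2})$, and $\nu(\Omega^{k-l+1})\lesssim\beta^l\nu(\Omega)$ for some $\beta<1$. By \eqref{Gammak} and \eqref{Nweak}, the double sum in \eqref{sumkl} is at most a constant times
\begin{align*}
\sum_{l\ge1}\beta^la^{-lp}\sum_kW(\Omega_{k,l}\cap\{a^{k-1}\le v<a^{k+2}\})
&\le3\sum_{l\ge1}\beta^la^{-lp}W(\{\mathcal N>a^{-l-1}\})\\
&\lesssim\Pi.\qedhere
\end{align*}
\end{proof}

\section{A dual Sawyer-type inequality}\label{s5}

To extrapolate, we need a dual form of Theorem~\ref{sawyer} that controls all the iterates of $M$. We obtain it from a decomposition that will also be used for singular integrals.

\subsection{A Calder\'on--Zygmund decomposition}

Fix $\D$. Let $\mathbb E_k^i$ denote averaging in the variable $x_i$ over the cubes of generation $k$, and let $\mathbb E_\infty^i$ be the identity. A \emph{partial averaging} is an operator
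$$
\mathcal Ef=\sum_k\mathbb E_k^i(f\chi_{\{\tau=k\}}),
$$
where $i$ is fixed and $\tau:\R^d\to\mathbb Z\cup\{\infty\}$ is measurable and takes finitely many values. These operators include the identity and the adjoints of the linearized dyadic maximal operators in one variable.

In this subsection, $f\ge0$ is bounded and has bounded support, and so the same is true of $\mathcal Ef$. All constants are independent of $\D$ and $\mathcal E$. The next estimate is known when $\mathcal E$ is the identity (see \cite[Section 1.4]{LLWW} and the references there). To allow a general $\tau$, we treat the variable $x_i$ last.

\begin{lemma}\label{energy}
If $Mf\le\lambda$ on a bounded measurable set $G$, then
$$
\sum_{R\in\D}\av{\chi_G}_R^2\|\Delta_R\mathcal Ef\|_2^2\lesssim\lambda^2|G|.
$$
\end{lemma}

\begin{proof}
We start with the summation by parts in one factor. Let $u,g$ be real, bounded functions with bounded support. On a cube $Q$ of generation $k$, write $\mathbb E_{k+1}u=\alpha+\xi$ and $\mathbb E_{k+1}g=\gamma+\zeta$, where $\alpha=\av u_Q$ and $\gamma=\av g_Q$. Since $\xi$ and $\zeta$ have mean zero,
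\begin{align*}
\av{(\alpha+\xi)^2(\gamma+\zeta)^2}_Q-\alpha^2\gamma^2
&=\av{(\gamma\xi+(\alpha+\xi)\zeta)^2}_Q+2\alpha\gamma\av{\xi\zeta}_Q\\
&\ge\tfrac14\gamma^2\av{\xi^2}_Q-5\sup_Q|\alpha+\xi|^2\av{\zeta^2}_Q.
\end{align*}
Multiply by $|Q|$ and sum over the generations $k<\ell$. The left side telescopes, and we get
\begin{equation}\label{parts}
\sum_{\operatorname{gen}Q<\ell}\ \sum_{h_Q}\langle u,h_Q\rangle^2\av g_Q^2\le20\sum_{(P,\psi)}\av u_P^2\langle g,\psi\rangle^2.
\end{equation}
Here $h_Q$ runs over the cancellative Haar functions of $Q$. The pairs on the right are $(P,h_Q)$ with $P$ a child of $Q$, and $(P,|P|^{-1/2}\chi_P)$ with $P$ of generation $\ell$. Each $\psi$ is supported in the parent $\widehat P$, and $\sum_{(P,\psi)}\langle g,\psi\rangle^2\lesssim\|g\|_2^2$.

Assume that $\mathcal E$ acts in $x_n$. Expand the sum in the statement in tensor Haar functions, restrict it to sides of generation less than $\ell$, and apply \eqref{parts} successively in $x_1,\dots,x_{n-1}$. The result is at most a constant times
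\begin{equation}\label{lastvariable}
\sum_{(P,\psi)}\sum_{Q\in\D_n}\|\Delta_Qu_P\|_2^2\av{g_\psi}_Q^2.
\end{equation}
Now $P$, $\widehat P$, and $\psi$ are products over the first $n-1$ factors, and
$$
u_P(y)=\av{\mathcal Ef(\cdot,y)}_P,\qquad g_\psi(y)=\langle\chi_G(\cdot,y),\psi\rangle.
$$

Fix $(P,\psi)$, and call $Q$ \emph{good} if $\widehat P\times Q$ meets $G$. Only good cubes contribute to \eqref{lastvariable}, and parents of good cubes are good. For $Q$ of generation $k$ and a child $Q'$, let
$$
m_Q=\av{f\chi_{\{\tau>k\}}}_{P\times Q},\qquad m'_{Q'}=\av{f\chi_{\{\tau>k\}}}_{P\times Q'}.
$$
Then $\Delta_Qu_P=m'_{Q'}-m_Q$ on $Q'$. If $Q$ is good, then $0\le m_{Q'}\le m'_{Q'}\le2^d\lambda$. The function $\Phi(t)=t(2^{d+1}\lambda-t)$ is non-negative and increasing on $[0,2^d\lambda]$, so for good $Q$,
$$
\|\Delta_Qu_P\|_2^2=|Q|\Phi(m_Q)-\sum_{Q'}|Q'|\Phi(m'_{Q'})\le|Q|\Phi(m_Q)-\sum_{Q'\text{ good}}|Q'|\Phi(m_{Q'}).
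$$
Summing over the good cubes contained in any $Q_0$ gives at most $4^d\lambda^2|Q_0|$. By the one-parameter Carleson embedding theorem, \eqref{lastvariable} is at most a constant times $\lambda^2\sum_{(P,\psi)}\|g_\psi\|_2^2\lesssim\lambda^2|G|$. Finally, let $\ell\to\infty$.
\end{proof}

\begin{proposition}\label{CZ}
Let $1<s<\infty$, $\mu\in A_s$, and $\lambda>0$, and write $\Omega_t=\{Mf>t\}$. There is a family $\mathcal B\subseteq\D$, with union $V$, such that $b=\sum_{R\in\mathcal B}\Delta_R\mathcal Ef$ and $g=\mathcal Ef-b$ satisfy
$$
\mu(V)\lesssim\mu(\Omega_\lambda),\qquad\|g\|_{L^s(\mu)}\lesssim\int_0^\lambda\mu(\Omega_t)^{1/s}dt.
$$
\end{proposition}

\begin{proof}
We may assume that $f\ne0$, so that $Mf>0$ everywhere. Let $\mathcal B$ consist of the rectangles with $|R\cap\Omega_\lambda|>|R|/2$. The first estimate follows from \eqref{halo}. With $t_k=2^{-k}\lambda$, the remaining rectangles are partitioned into the families
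$$
\mathcal G_k=\{R:|R\cap\Omega_{t_k}|\le|R|/2<|R\cap\Omega_{t_{k+1}}|\},\qquad k\ge0.
$$
For a finite $\mathcal G'\subseteq\mathcal G_k$, Lemma~\ref{energy} with $G=(\bigcup\mathcal G')\setminus\Omega_{t_k}$ gives
$$
\sum_{R\in\mathcal G'}\|\Delta_R\mathcal Ef\|_2^2\lesssim t_k^2\Big|\bigcup\mathcal G'\Big|.
$$
Let $U_k=\bigcup\mathcal G_k$ and $g_k=\sum_{R\in\mathcal G_k}\Delta_R\mathcal Ef$. The square function of $g_k$ is supported in $U_k$, and by Lemma~\ref{carleson} its $L^{2s}(\mu)$ norm is at most a constant times $t_k\mu(U_k)^{1/(2s)}$. H\"older's inequality, \eqref{square}, and \eqref{halo} yield
$$
\|g_k\|_{L^s(\mu)}\lesssim t_k\mu(U_k)^{1/s}\lesssim t_k\mu(\Omega_{t_{k+1}})^{1/s}.
$$
It remains to sum over $k$.
\end{proof}

\subsection{Construction of $A_1$ weights}

For cubes and $k=1$, the following is a known reverse Fefferman--Stein inequality (compare \cite{Le1}).

\begin{theorem}\label{iterates}
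For $\mu\in A_\infty$, there is a constant $C_\mu$ such that, for every $k\ge0$ and every measurable $f\ge0$,
$$
\int f\,M^{(k)}\mu\le C_\mu^k\int(Mf)\mu.
$$
\end{theorem}

\begin{proof}
By monotone convergence, we may assume that $f$ is bounded and has bounded support. Choose $s$ with $\mu\in A_s$, and apply Proposition~\ref{CZ}. A function $\Delta_{R'}\phi$ has mean zero on $R\in\D$ unless $R\subseteq R'$. Hence $M_\D(\mathcal Ef)\le Mg$ outside $V$, and
$$
\mu(\{M_\D(\mathcal Ef)>\lambda\})\lesssim\mu(\Omega_\lambda)+\left(\frac1\lambda\int_0^\lambda\mu(\Omega_t)^{1/s}dt\right)^s.
$$
Integrating in $\lambda$, and using Hardy's inequality and \eqref{onegrid}, we obtain
\begin{equation}\label{stable}
\int M(\mathcal Ef)\,\mu\le C\int(Mf)\mu
\end{equation}
for every partial averaging in every dyadic system.

Let $M_i=\sup_k\mathbb E_k^i$. Since $M_\D\le M_1\cdots M_n$, the function $M^{(k)}\mu$ is bounded by $C^k$ times a sum of at most $C^k$ functions of the form $M_{i_1}\cdots M_{i_r}\mu$. Here $r=nk$, and the factors may belong to different systems. By monotone convergence, we may restrict each factor to finitely many generations. Choosing at each point a generation where the maximum is attained, we find partial averagings with
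$$
\int f\,M_{i_1}\cdots M_{i_r}\mu=\int(\mathcal E_r\cdots\mathcal E_1f)\mu\le\int M(\mathcal E_r\cdots\mathcal E_1f)\,\mu.
$$
Applying \eqref{stable} $r$ times finishes the proof.
\end{proof}

The next result plays the role that \cite[Theorem 4.1]{RP} has for cubes. By Kolmogorov's inequality, its last estimate says that $\|U/w\|_{L^{q',\infty}(w)}\lesssim W(F)^{1/q'}$.

\begin{theorem}\label{dual}
Let $1<q<\infty$, $w\in\AR q$, and $W\in A_\infty$. For every set $F$ with $0<W(F)<\infty$, there is a weight $U$ such that $MU\lesssim U$, $U\ge w^{1/q}W^{1/q'}\chi_F$, and
$$
U(E)\lesssim w(E)^{1/q}W(F)^{1/q'}
$$
for every measurable set $E$. The constants are independent of $F$.
\end{theorem}

\begin{proof}
Put $v=(W/w)^{1/q}$. For small $\eta>0$, H\"older's inequality, the reverse H\"older inequality for $w$, and an $A_s$ condition for $W$ give
$$
\av{w^{1+\eta}W^{-\eta}}_R\lesssim\av w_R^{1+\eta}\av W_R^{-\eta}\lesssim\exp\av{\log(w^{1+\eta}W^{-\eta})}_R.
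$$
Thus $Wv^{-r'}\in A_\infty$, where $r'=q(1+\eta)$. Note that $1<r<q'$.

Fix $1<t<q'/r$, let $C\ge1$ bound the norm of $M_W$ on $L^t(W)$ (see Remark~\ref{weightedmax}), and define $H=\sum_{k\ge0}(2C)^{-k}M_W^{(k)}\chi_F$. Then $\chi_F\le H\le2$ and $\int H^tW\lesssim W(F)$. Since $rt<q'$, it follows that
$$
\|H^{1/r}\|_{L^{q',1}(W)}\lesssim W(F)^{1/q'}.
$$
Also, $M_WH\le2CH$, so $(WH)(E)/(WH)(R)\gtrsim W(E)/W(R)$ for $E\subseteq R$. Hence $WH\in A_\infty$, and
$$
\mu:=\frac WvH^{1/r}=(WH)^{1/r}(Wv^{-r'})^{1/r'}\in A_\infty,
$$
uniformly in $F$.

Take $U=\sum_{k\ge0}(2C_\mu)^{-k}M^{(k)}\mu$. Then $MU\le2C_\mu U$, and $U\ge\mu\ge w^{1/q}W^{1/q'}\chi_F$. By Theorem~\ref{iterates}, H\"older's inequality, and Theorem~\ref{sawyer} with $m=1$,
\[
U(E)\le2\int\frac{M\chi_E}vH^{1/r}W\lesssim\left\|\frac{M\chi_E}v\right\|_{L^{q,\infty}(W)}W(F)^{1/q'}\lesssim w(E)^{1/q}W(F)^{1/q'}.\qedhere
\]
\end{proof}

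\section{Multi-variable extrapolation}

We state the theorem for tuples of functions. For an operator $T$, one takes $g=T(f_1,\dots,f_m)$.

\begin{theorem}\label{extrapolation}
Let $f_1,\dots,f_m,g$ be measurable functions, and let $1\le p_1,\dots,p_m<\infty$, with $\frac1p=\sum_j\frac1{p_j}$. Suppose that, for all $v_j\in\AR{p_j}$,
$$
\|g\|_{L^{p,\infty}(v_1^{p/p_1}\cdots v_m^{p/p_m})}\le\varphi\big(\|v_1\|_{\AR{p_1}},\dots,\|v_m\|_{\AR{p_m}}\big)\prod_{j=1}^m\|f_j\|_{L^{p_j,1}(v_j)},
$$
where $\varphi$ is increasing in each variable. Let $p_j\le q_j<\infty$ and $\frac1q=\sum_j\frac1{q_j}$. Then, for all $w_j\in\AR{q_j}$,
$$
\|g\|_{L^{q,\infty}(w_1^{q/q_1}\cdots w_m^{q/q_m})}\le\Psi\big(\|w_1\|_{\AR{q_1}},\dots,\|w_m\|_{\AR{q_m}}\big)\prod_{j=1}^m\|f_j\|_{L^{q_j,1}(w_j)},
$$
where $\Psi$ is increasing in each variable and depends only on $\varphi$, $d$, and the exponents.
\end{theorem}

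\begin{proof}
The weight $W=\prod_jw_j^{q/q_j}$ is in $A_\infty$. Fix $\lambda>0$, and let $F$ be a bounded subset of $\{|g|>\lambda\}$ of positive measure. We will find weights $v_j\in\AR{p_j}$, with characteristics bounded independently of $F$, such that
\begin{equation}\label{vj}
v_j\ge w_j^{p_j/q_j}W^{1-p_j/q_j}\chi_F,\qquad v_j(E)\lesssim w_j(E)^{p_j/q_j}W(F)^{1-p_j/q_j}
\end{equation}
for all $E$.

If $p_j=q_j$, take $v_j=w_j$. Otherwise, let $U_j$ be given by Theorem~\ref{dual} for $q_j$, $w_j$, $W$, and $F$, and put
$$
v_j=w_j^\theta U_j^{1-\theta},\qquad\theta=\frac{p_j-1}{q_j-1}.
$$
We have $\theta+(1-\theta)/q_j=p_j/q_j$ and $v_j(E)\le w_j(E)^\theta U_j(E)^{1-\theta}$, so \eqref{vj} holds.

To check that $v_j\in\AR{p_j}$, let $E\subseteq R$ have density $\rho>0$. By \eqref{small} with $m=1$, we have $w_j\gtrsim\rho^{q_j-1}\av{w_j}_R$ on at least half of $E$. Also, $U_j\gtrsim\av{U_j}_R$ on $R$. Therefore,
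$$
v_j(E)\gtrsim\rho^{1+\theta(q_j-1)}|R|\av{w_j}_R^\theta\av{U_j}_R^{1-\theta}\ge\rho^{p_j}v_j(R).
$$

By \eqref{vj}, $\prod_jv_j^{p/p_j}\ge W$ on $F$, and $\|f_j\|_{L^{p_j,1}(v_j)}\lesssim W(F)^{\frac1{p_j}-\frac1{q_j}}\|f_j\|_{L^{q_j,1}(w_j)}$. The hypothesis then gives
$$
\lambda W(F)^{1/p}\lesssim_\varphi W(F)^{\frac1p-\frac1q}\prod_{j=1}^m\|f_j\|_{L^{q_j,1}(w_j)}.
$$
Divide by $W(F)^{\frac1p-\frac1q}$, and take the supremum over $F$ and $\lambda$.
\end{proof}

\section{Applications}

\subsection{Product-type operators}

For cubes, the following bound is due to P\'erez and Roure-Perdices \cite{PR}.

\begin{corollary}
If $1<p_j<\infty$ and $w_j\in\AR{p_j}$ for $j=1,\dots,m$, then
$$
\Big\|\prod_{j=1}^mMf_j\Big\|_{L^{p,\infty}(\nu_{\vec w})}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j,1}(w_j)}.
$$
\end{corollary}

\begin{proof}
Let $v_j=(\nu_{\vec w}/w_j)^{1/p_j}$. Then $\prod_jv_j=1$ and $w_jv_j^{p_j}=\nu_{\vec w}\in A_\infty$. Apply H\"older's inequality for weak Lebesgue spaces to $\prod_j(Mf_j/v_j)$, and then Theorem~\ref{sawyer} to each factor.
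\end{proof}

\subsection{Product singular integrals}

For $R\in\D$, let $R^{(\kappa)}$ be the product of the $\kappa$th ancestors of its sides. We say that a linear operator $S$ is \emph{$\kappa$-local} if $S\Delta_Rf$ is supported in $R^{(\kappa)}$ for all $R\in\D$ and all $f$.

\begin{lemma}\label{local}
Let $1<p<s<\infty$ and $w\in\AR p$. If $S$ is $\kappa$-local and bounded on $L^s(w)$, then, for bounded $f$ with bounded support,
$$
\|Sf\|_{L^{p,\infty}(w)}\lesssim2^{d\kappa(1-p/s)}\|S\|_{L^s(w)\to L^s(w)}\|f\|_{L^{p,1}(w)}.
$$
\end{lemma}

\begin{proof}
Assume that $f\ge0$ and that both norms on the right are $1$. Since $w\in A_s$, Proposition~\ref{CZ} applies, with $\mathcal E$ the identity. Together with Theorem~\ref{sawyer}, it gives $f=g+b$, with $\|g\|_{L^s(w)}\lesssim\lambda^{1-p/s}$ and $w(V)\lesssim\lambda^{-p}$. The function $Sb$ vanishes outside $\{M\chi_V\ge2^{-d\kappa}\}$. Using Theorem~\ref{sawyer} again,
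$$
w(\{|Sf|>y\})\lesssim2^{d\kappa p}\lambda^{-p}+y^{-s}\lambda^{s-p}.
$$
Take $\lambda=2^{d\kappa p/s}y$.
\end{proof}

\begin{definition}
An $L^2$-bounded linear operator $T$ has a \emph{dyadic representation} if
$$
\langle Tf,g\rangle=\mathbb E_\omega\sum_{\kappa\ge0}\langle S_{\omega,\kappa}f,g\rangle,\qquad f,g\in L^2(\R^d),
$$
where $S_{\omega,\kappa}$ is $\kappa$-local for a random dyadic system $\D_\omega$, and there is $\alpha>0$ such that $\|S_{\omega,\kappa}\|_{L^s(\mu)\to L^s(\mu)}\lesssim2^{-\alpha\kappa}$ for all $1<s<\infty$ and $\mu\in A_s$, uniformly in $\omega$.
\end{definition}

The representation theorems of Hyt\"onen, Martikainen, and Ou \cite{Hy,Ma,Ou} write a Calder\'on--Zygmund operator with H\"older-continuous kernel as an average of sums of dyadic model operators, with coefficients that decay exponentially in the complexity. A model operator of complexity at most $\kappa$ is a sum of terms $a\langle f,h_I\rangle h_J$, with $J\subseteq I^{(\kappa)}$ and possibly non-cancellative Haar functions. It is $\kappa$-local, because $\langle\Delta_Rf,h_I\rangle\ne0$ forces $I\subseteq R$.

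Model operators are bounded on $L^s(\mu)$ for $\mu\in A_s$, uniformly in the complexity, in one and two parameters (see \cite[Section 7]{HPW}). The same is true of their tensor products, by Fubini's theorem, and of cancellative shifts in any number of parameters (see \cite{Ai}). Hence the following operators have a dyadic representation:
\begin{enumerate}
\item[$(a)$] all bi-parameter Calder\'on--Zygmund operators in the sense of \cite{Ma};
\item[$(b)$] all paraproduct-free $n$-parameter Calder\'on--Zygmund operators;
\item[$(c)$] all tensor products $T_1\otimes\dots\otimes T_n$ of Calder\'on--Zygmund operators.
\end{enumerate}

Let $\mathcal H$ be the tensor product of the first Riesz transforms of the $n$ factors. When every $d_i=1$, this is the multiple Hilbert transform.

\begin{theorem}\label{characterization}
Let $1<p<\infty$, and let $w$ be a locally integrable weight. The following are equivalent:
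\begin{enumerate}
\item[$(a)$] $w\in\AR p$;
\item[$(b)$] $M:L^{p,1}(w)\longrightarrow L^{p,\infty}(w)$;
\item[$(c)$] every operator with a dyadic representation extends boundedly from $L^{p,1}(w)$ to $L^{p,\infty}(w)$;
\item[$(d)$] $\mathcal H$ extends boundedly from $L^{p,1}(w)$ to $L^{p,\infty}(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{sawyer} shows that $(a)$ and $(b)$ are equivalent, and $(c)$ implies $(d)$.

Assume $(a)$, and choose $s>p$ with $d(1-p/s)<\alpha$. Let $f$ be bounded with bounded support, and let $F$ be a bounded set on which $w$ is bounded. Pairing $Tf$ with a function of modulus $w\chi_F$, and using Lemma~\ref{local},
$$
\int_F|Tf|w\lesssim\sum_{\kappa\ge0}\sup_\omega\|S_{\omega,\kappa}f\|_{L^{p,\infty}(w)}w(F)^{1/p'}\lesssim\|f\|_{L^{p,1}(w)}w(F)^{1/p'}.
$$
Exhausting $\{|Tf|>\lambda\}$ by such sets gives the weak-type bound, and $(c)$ follows by density.

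Assume $(d)$. Given $R$, translate each side by twice its side length in its first coordinate direction, and call the resulting rectangle $R'$. On $R'\times R$ and on $R\times R'$, the kernel of $\mathcal H$ has constant sign and size comparable to $1/|R|$. Testing on $\chi_E$, with $E\subseteq R$, gives $(|E|/|R|)^pw(R')\lesssim w(E)$. Testing on $\chi_{R'}$ gives $w(R)\lesssim w(R')$. Together, these yield $(a)$.
\end{proof}

\subsection{Fourier multipliers of bounded variation}

Let every $d_i=1$. The symbols below were considered in \cite[Section 7]{RP} as multi-linear multipliers on the line. Here they act as linear multipliers on $\R^n$.

\begin{corollary}
Let $\sigma$ be a finite complex measure on $\R^n$, and put
$$
\mathfrak m(\xi)=\sigma(\{t:t_1<\xi_1,\dots,t_n<\xi_n\}).
$$
If $1<p<\infty$ and $w\in\AR p$, then the Fourier multiplier $T_{\mathfrak m}$ satisfies
$$
\|T_{\mathfrak m}f\|_{L^{p,\infty}(w)}\lesssim|\sigma|(\R^n)\|f\|_{L^{p,1}(w)}.
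$$
In particular, the rectangular partial Fourier integrals are uniformly of restricted weak type.
\end{corollary}

\begin{proof}
The multiplier of the orthant $\{\xi:\xi_i>t_i\text{ for all }i\}$ is conjugate, by a modulation, to the tensor product of $n$ Riesz projections. Apply Theorem~\ref{characterization} and integrate in $t$, using that $L^{p,\infty}(w)$ is normable.
\end{proof}

\section{Examples and further questions}\label{s8}

We finish with three examples in $\R\times\R$, for $1<p<\infty$, and an open problem. We use the fact that the weights $(c+|t|)^{p-1}$, $c\ge0$, belong uniformly to $\AR p$ on the line.

\subsection{One variable at a time}

Unlike $A_p$, the class $\AR p$ cannot be tested on lines. The weight $w=((1+|x_1|)(1+|x_2|))^{p-1}$ is uniformly in $\AR p$ in each variable. Take $R=[0,L]^2$ and $E=\{x\in R:(1+x_1)(1+x_2)<L\}$, with $L$ large. Then $|E|\eqsim L\log L$, $w(E)\le L^{p-1}|E|$, and $w(R)\eqsim L^{2p}$, so
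$$
\left(\frac{|E|}{|R|}\right)^p\frac{w(R)}{w(E)}\gtrsim(\log L)^{p-1}.
$$
Since $w\eqsim(M\chi_{[0,1]^2})^{1-p}$, this also shows that the direct analog of the class $\widehat A_p$ of \cite{CGS} is not contained in $\AR p$.

Nor can Theorem~\ref{sawyer} be proved by composing one-dimensional maximal operators. Let $w=|x_1-x_2|^{p-1}$. On every segment that crosses a rectangle $R$ parallel to its longer side, the average of $w$ is comparable to $\av w_R$. The one-dimensional condition and Jensen's inequality therefore give $w\in\AR p$. The set $E=\{x\in[-2,2]^2:|x_1-x_2|<\eta\}$ has $w(E)\eqsim\eta^p$. However, the composition of the two one-dimensional maximal operators, applied to $\chi_E$, is at least $c\,\eta\log(1/\eta)$ on $[0,1]^2$. So that composition is not of restricted weak type.

\subsection{Infinitely many directions}

Consider all the rectangles having a side in a given infinite set of directions, which may be lacunary. By the argument with segments above, $w=|x|^{p-1}$ satisfies \eqref{KT} for rectangles of every orientation. Take $N$ of the directions, and corresponding $1\times L$ rectangles centered at the origin. For large $L$, their union has $w$-measure at least $cNL^p$, and the unit disc has density at least $c/L$ in each of them. Since $N$ is arbitrary, the associated maximal operator is not of restricted weak type. Thus the Kerman--Torchinsky theorem fails for every such basis.

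\subsection{Downwards extrapolation}

For $n\ge2$, the operator $M$ satisfies the hypothesis of Theorem~\ref{extrapolation} for every $p>1$, but it is not of weak type $(1,1)$. So the extrapolation to the endpoint in \cite{CGS,RP} has no analog for the rectangular classes $\AR p$. We do not know whether Theorem~\ref{extrapolation} remains true when $1<q_j<p_j$.

\end{document}
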